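\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\subsectionnotoc}[1]{%
  \par\addvspace{.5\baselineskip}%
  \noindent{\normalfont\bfseries #1.}\enspace\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}

\title{Steady pluriclosed soliton surfaces and flat cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Zhang--Zhou classification of non-K\"ahler steady pluriclosed solitons on compact complex surfaces. The soliton vector field turns out to be the Euler field of a flat K\"ahler cone metric on the universal cover. In the resulting linear coordinates the soliton is given by a closed formula, from which both the complex structure and the uniqueness of the metric can be read off.
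\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,J)$ is a compact connected complex surface. A \emph{steady pluriclosed soliton} on it consists of a Hermitian metric $g$, whose torsion $H=-d^c\omega$ is closed, and a smooth real function $f$, subject to
\begin{equation}\label{eq:soliton}
\Ric_g+\nabla^2f=\tfrac14H^2,\qquad d^*H+\iota_{\nabla f}H=0,
\end{equation}
where $H^2_{ij}=H_{ipq}H_j{}^{pq}$. Streets \cite{Str19} showed that the non-K\"ahler examples live on Hopf surfaces, and constructed examples on those of class~$1$. A toric construction of these was later given by Streets and Ustinovskiy \cite{SU21}. Recently Zhang and Zhou \cite{ZZ26} finished the classification with two theorems, and our purpose is to give a simpler proof of both. The first concerns the complex structure; the terminology is recalled in Section~\ref{sec:hopf}.

\begin{theorem}[\cite{ZZ26}]\label{thm:complex}
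If a non-K\"ahler surface $(M,J)$ carries a steady pluriclosed soliton, then it is a Hopf surface, and each of its finite primary covers is of class~$1$.
\end{theorem}

The second concerns the metric.

\begin{theorem}[\cite{ZZ26}]\label{thm:unique}
Let $(g_1,f_1)$ and $(g_2,f_2)$ be steady pluriclosed solitons on a non-K\"ahler surface $(M,J)$. Then $\Phi^*g_2=\lambda g_1$ and $\Phi^*f_2=f_1+\mathrm{const}$ for some biholomorphism $\Phi$ of $(M,J)$ and some $\lambda>0$.
\end{theorem}

Hopf surfaces are non-K\"ahler. So one may take $(g_1,f_1)$ to be the soliton of Streets on a Hopf surface of class~$1$, primary or secondary, which is how the result is stated in \cite{ZZ26}.

The proof in \cite{ZZ26} produces three commuting Killing fields. It uses the splitting theorem for Bakry--\'Emery Ricci curvature, Kodaira's characterization of Hopf surfaces, the list of their automorphism groups, the conjugacy of maximal tori, and the ODE analysis of \cite{SU21}. Static solitons (those with $f$ constant) and secondary surfaces need separate arguments. A second proof of Theorem~\ref{thm:complex} given there relies on Belgun's classification of Vaisman surfaces \cite{Bel00}.

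We use none of these results and distinguish no cases. Instead we find the soliton explicitly. Put $W=\C^2\setminus\{0\}$. For a positive definite Hermitian matrix $A$, define $t=t_A\colon W\to\R$ by $|e^{-tA}z|=1$, and set
\begin{equation}\label{eq:model}
g_A|_z(Y,Y)=\frac{\langle A^{-1}e^{-2tA}Y,Y\rangle}{\langle Ae^{-2tA}z,z\rangle},
\qquad
f_A(z)=-\log\langle Ae^{-2tA}z,z\rangle .
\end{equation}
For $A=I$ this is the standard Hopf metric $|dz|^2/|z|^2$.

\begin{theorem}\label{thm:model}
Let $(g,f)$ be a steady pluriclosed soliton on $(M,J)$, with $g$ not K\"ahler. There are a positive definite Hermitian matrix $A$ and a biholomorphism of the universal cover $\tM$ onto $W$ under which $g=g_A$ and $f=f_A+\mathrm{const}$. Every deck transformation has the form $e^{sA}B$, where $s\in\R$, $B\in U(2)$ and $AB=BA$.
\end{theorem}

Theorems \ref{thm:complex} and \ref{thm:unique} follow from this by linear algebra and Hartogs' theorem.

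Here is the idea. By a Bochner argument, the Lee form $\theta$ is a nowhere vanishing multiple of a parallel form, which on $\tM$ is the differential of a function $t$. We flow the hypersurface $\{t=0\}$ along the holomorphic vector field $\nabla f-\theta^\#$, rather than along the parallel one. This turns $\tM$ into a K\"ahler cone, and the soliton equation makes the cone Ricci-flat. In real dimension four a Ricci-flat cone is flat, so we obtain linear coordinates on $\tM$.

Several ingredients come from earlier work, and we reprove those that we need. The parallel form and its two Killing fields (Section~\ref{sec:parallel}) are taken from \cite{ZZ26}; the sign of the Bakry--\'Emery tensor is also exploited in \cite{Str26}. The reduction to a two-dimensional equation and the holomorphicity of the soliton vector field go back to \cite{Str19}; see also \cite[Proposition 4.1]{SU22}. We integrate that equation as one does for Ricci solitons on surfaces \cite{Ham88}; compare \cite{Wom26}. For static solitons, \cite{ZZ26} already uses a flat cone and a matrix square root, and our argument can be seen as extending that case to all solitons. Passing to a Ricci-flat cone by changing the Reeb field is a known device in Sasaki geometry \cite{AC21,AJL23,Li21}, and $t_A$ is essentially the logarithm of the Gauduchon--Ornea potential \cite{GO98}. What we add is the flat cone attached to an arbitrary soliton, and the resulting proof of Theorem~\ref{thm:model}.

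\subsectionnotoc{Notation and Conventions}
\begin{itemize}
\item $\omega=g(J\cdot,\cdot)$ and $d^c=\ii(\bar\partial-\partial)$, so that $d^cu=-du\circ J$ on functions.
\item $\nabla$ is the Levi-Civita connection, $\Delta=\operatorname{tr}\nabla^2$, and $d\mu_g$ is the volume form.
\item The Lee form is defined by $d\omega=\theta\wedge\omega$. On a complex surface, $H=-*\theta$.
\item The Bismut connection $\nabla^B_XY=\nabla_XY+\frac12H(X,Y,\cdot)^\#$ preserves $g$ and $J$.
\item A real vector field $X$ is called holomorphic if $\Lie_XJ=0$.
\item $\langle\cdot,\cdot\rangle$ is the standard Hermitian product of $\C^2$. Tensors on $M$ and their lifts to $\tM$ are denoted by the same letters.
\end{itemize}

\section{Preliminaries}

\subsection{Three facts from Riemannian geometry}\label{sec:riem}

First, write $\Ric_f=\Ric_g+\nabla^2f$. If $\alpha$ is a closed $1$-form on a closed manifold and $\diver(e^{-f}\alpha^\#)=0$, the weighted Bochner formula \cite[Section 2]{Lot03} gives
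\begin{equation}\label{eq:bochner}
\int\big(|\nabla\alpha|^2+\Ric_f(\alpha^\#,\alpha^\#)\big)e^{-f}d\mu_g=0 .
\end{equation}

Second, consider a Riemannian submersion onto a surface of Gauss curvature $\kappa$. For orthonormal horizontal fields $X,Y$, O'Neill's formula \cite{ONe66} reads
\begin{equation}\label{eq:oneill}
\sec(X,Y)=\kappa-\tfrac34\big|[X,Y]^{\mathrm{vert}}\big|^2 .
\end{equation}
We also recall that a unit Killing field $\xi$ satisfies $\nabla_\xi\xi=0$, and $\sec(X,\xi)=|\nabla_X\xi|^2=\frac14|\iota_Xd\xi^\flat|^2$ for unit vectors $X\perp\xi$.

Third, a cone $dr^2+r^2g_N$ over a $3$-manifold $N$ is Ricci-flat exactly when $\Ric_{g_N}=2g_N$. In dimension three this means that $g_N$ has constant curvature $1$. If in addition $N$ is complete and simply connected, it is the unit sphere, and the cone is the Euclidean $\R^4\setminus\{0\}$.

\subsection{Hopf surfaces}\label{sec:hopf}

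A compact complex surface with universal cover $W$ is a \emph{Hopf surface}. It is \emph{primary} if its fundamental group is $\mathbb Z$, and \emph{secondary} otherwise. A primary Hopf surface is of \emph{class~$1$} if it is biholomorphic to the quotient of $W$ by the group generated by a matrix $\diag(\alpha,\beta)$ with $0<|\alpha|\le|\beta|<1$.

By Hartogs' theorem, a holomorphic map $F\colon W\to\C^2$ extends over the origin. If it commutes with positive dilations, then $F(0)=0$ and $F(z)=\lim_{\varepsilon\to0}F(\varepsilon z)/\varepsilon=dF_0(z)$, so $F$ is linear.

We also need the finite-dimensional case of a theorem of Putnam \cite{Put51}.

\begin{lemma}\label{lem:polar}
Let $L$ be an invertible matrix and let $U=L(L^*L)^{-1/2}$ be its unitary part. If $B_1,B_2$ are normal matrices with $LB_1=B_2L$, then $UB_1=B_2U$.
\end{lemma}

\begin{proof}
Choose a polynomial $P$ that agrees with complex conjugation on the common spectrum of $B_1$ and $B_2$. Then $B_j^*=P(B_j)$, so $LB_1^*=B_2^*L$, that is, $B_1L^*=L^*B_2$. Hence $B_1$ commutes with $L^*L$, and therefore with $(L^*L)^{-1/2}$.
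\end{proof}

\section{Proof of the main theorems}

In Sections \ref{sec:parallel}--\ref{sec:model}, $(g,f)$ is a steady pluriclosed soliton with $\theta\not\equiv0$. Substituting $H=-*\theta$, the condition $dH=0$ and the equations \eqref{eq:soliton} become
\begin{equation}\label{eq:lee}
\diver\theta^\#=0,\qquad
\Ric_f=\tfrac12\big(|\theta|^2g-\theta\otimes\theta\big),\qquad
d(e^{-f}\theta)=0 .
\end{equation}
In particular $\Ric_f\ge0$.

\subsection{The parallel form}\label{sec:parallel}

The results of this subsection are due to \cite{ZZ26}.

\begin{lemma}\label{lem:parallel}
The form $\tau=-e^{-f}\theta$ is parallel.
\end{lemma}

\begin{proof}
Solve $\diver(e^{-f}\nabla u)=\diver(e^{-f}\tau^\#)$, which is possible because the right side has integral zero. The closed form $\alpha=\tau-du$ is then parallel by \eqref{eq:bochner}. So $\diver\alpha^\#=0$, and $\diver(e^{-f}\alpha^\#)=0$ forces $\alpha(\nabla f)=0$. Consequently $\diver(e^f\alpha^\#)=0$. Since also $\diver(e^f\tau^\#)=-\diver\theta^\#=0$, we get $\diver(e^f\nabla u)=0$. Thus $u$ is constant and $\tau=\alpha$.
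\end{proof}

Add a constant to $f$ so that $|\tau|=1$, and put
\[
h=e^f=|\theta|,\qquad T=\tau^\#,\qquad \eta=(JT)^\flat,\qquad Q=\{T,JT\}^\perp .
\]
Then $\theta=-h\tau$. Write $g=\tau^2+\eta^2+g_\perp$ and $\omega=\tau\wedge\eta+\omega_\perp$.

\begin{lemma}\label{lem:killing}
The vector fields $T$ and $JT$ are holomorphic and Killing, they commute, and they preserve $f$. Moreover $d\eta=h\,\omega_\perp$.
\end{lemma}

\begin{proof}
Since $H=h*\tau$, we have $\iota_TH=0$. Together with $\nabla T=0$, this gives
\[
\Lie_TJ=\nabla_TJ=\nabla^B_TJ=0 .
\]
So $T$ is holomorphic, hence so is $JT$, and $[T,JT]=0$. The same two facts give $\nabla^BT=0$, and therefore $\nabla^B(JT)=0$. Thus $g(\nabla_X(JT),Y)=-\frac12H(X,JT,Y)$ is skew, and $JT$ is Killing. Both fields preserve $(g,J)$, so they preserve $|\theta|=e^f$. Finally, by Cartan's formula,
\[
d\eta=d\iota_T\omega=-\iota_Td\omega=\iota_T(h\,\tau\wedge\omega_\perp)=h\,\omega_\perp .\qedhere
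\]
\end{proof}

\subsection{The transverse equation}

Near any point, choose holomorphic coordinates $(w,\zeta)$ with $T=\partial/\partial(\operatorname{Re}w)$. By Lemma~\ref{lem:killing},
\begin{equation}\label{eq:coords}
\tau+\ii\,\eta=dw+p\,d\zeta,\qquad g_\perp=e^{2v}|d\zeta|^2,
\end{equation}
where $p$, $v$ and $f$ depend only on $\zeta$. So $\zeta$ is a Riemannian submersion onto a surface with metric $g_\perp$, and $Q$ is its horizontal distribution. Let $\kappa$ be the Gauss curvature of this surface and $\nabla^2_\perp$ its Hessian. Note that $dd^cv=-\kappa\,\omega_\perp$.

\begin{lemma}\label{lem:transverse}
Let $\psi=h^2-\kappa$. Then $\nabla^2_\perp f=\psi\,g_\perp$ and $\Delta f=2\psi$. There are constants $c$ and $m$ such that
\begin{equation}\label{eq:integrals}
\psi=h(c-h),\qquad |\nabla f|^2=2ch-h^2-m .
\end{equation}
Moreover $m=ab>0$, where $a=\min h$ and $b=\max h$.
\end{lemma}

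\begin{proof}
Let $X$ be a local unit section of $Q$. From $d\tau=0$ and $d\eta=h\,\omega_\perp$ we get $[X,JX]^{\mathrm{vert}}=-h\,JT$. By Section~\ref{sec:riem},
\[
\sec(X,JX)=\kappa-\tfrac34h^2,\qquad \sec(X,JT)=\tfrac14h^2,\qquad \sec(X,T)=0 .
\]
So $\Ric_g(X,X)=\kappa-\frac12h^2$, whereas $\Ric_f(X,X)=\frac12h^2$ by \eqref{eq:lee}. Hence $\nabla^2f(X,X)=\psi$. On $Q$ we have $\nabla^2f=\nabla^2_\perp f$, which proves the first claim. The fields $T$ and $JT$ are geodesic and preserve $f$, so they contribute nothing to $\Delta f$. Thus $\psi=\frac12\Delta f$, and in particular $\psi$ is defined on all of $M$.

On the surface, the Ricci identity $\diver\nabla_\perp^2f=d(\operatorname{tr}\nabla^2_\perp f)+\kappa\,df$ becomes $d\psi=2\,d\psi+\kappa\,df$. That is, $d\psi=(\psi-h^2)\,df$. As $dh=h\,df$, the function $\psi/h+h$ is a constant $c$. Then
\[
d|\nabla f|^2=2\psi\,df=2(c-h)\,dh,
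\]
and \eqref{eq:integrals} follows. Evaluating at the extrema of $f$ shows that $a$ and $b$ are roots of $x^2-2cx+m$. If $a\neq b$, this gives $m=ab$. If $a=b$, then $\psi=0$, so $c=a$ and again $m=ab$.
\end{proof}

On $\tM$ write $\tau=dt$. Then $d^ct=\eta$ and $dd^ct=h\,\omega_\perp$. Define a vector field on $M$ and a volume form on $\tM$ by
\[
E=\frac2m\,(\nabla f+hT),\qquad \nu=e^{2ct-2f}\,d\mu_g .
\]

\begin{lemma}\label{lem:volume}
The vector field $E$ is holomorphic, and $\Lie_E\nu=4\nu$. In holomorphic coordinates, the logarithm of the density of $\nu$ is pluriharmonic.
\end{lemma}

\begin{proof}
Let $V=\nabla f+hT$, and note that $\nabla f\in Q$. The function $V\zeta=2e^{-2v}f_{\bar\zeta}$ is holomorphic, because $\nabla_\perp^2f$ is a multiple of $g_\perp$. So $\Lie_Vd\zeta$ has type $(1,0)$. So does
\[
\Lie_V(\tau+\ii\,\eta)=dh+\ii\,h\,\iota_{\nabla f}\omega_\perp=h\,(df+\ii\,d^cf)=2h\,\partial f .
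\]
As $d\zeta$ and $\tau+\ii\,\eta$ span the $(1,0)$-forms, $V$ is holomorphic.

Next, $\diver V=2\psi$, $Vt=h$ and $Vf=|\nabla f|^2$. By \eqref{eq:integrals},
\[
\Lie_V\nu=\big(2\psi+2ch-2|\nabla f|^2\big)\nu=2m\,\nu .
\]

Finally, in the coordinates \eqref{eq:coords} the density of $\nu$ is $e^{2(v+ct-f)}$, and
\[
dd^c(v+ct-f)=(-\kappa+ch-2\psi)\,\omega_\perp=(ch-h^2-\psi)\,\omega_\perp=0 .\qedhere
\]
\end{proof}

\subsection{The flat cone}

Let $N=\{t=0\}\subset\tM$. The field $E$ is complete on $\tM$, being lifted from $M$, and $Et=2h/m$ is bounded below by a positive constant. So each orbit crosses $N$ exactly once, transversally, and the flow identifies $\tM$ with $\R\times N$. In particular, $N$ is connected and simply connected. Define $r\colon\tM\to(0,\infty)$ by
\[
r|_N=1,\qquad Er=r,
\]
and put $\omega_C=\frac14dd^c(r^2)$ and $g_C=\omega_C(\cdot,J\cdot)$.

\begin{proposition}\label{prop:cone}
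There is a biholomorphism $z\colon\tM\to W$ under which $g_C$ is the Euclidean metric, $r=|z|$, and $E$ generates the dilations $z\mapsto e^sz$. At points of $N$,
\begin{equation}\label{eq:alongN}
dr=\frac{m}{2h}\,\tau,\qquad g_C|_Q=\frac m4\,g|_Q .
\end{equation}
\end{proposition}

\begin{proof}
We first show that $g_C$ is a cone metric. The field $JE$ is tangent to $N$, since $\tau(JE)=-\eta(E)=0$, and it commutes with the holomorphic field $E$. So it is tangent to every level set of $r$, which means that $d^cr(E)=0$. By Cartan's formula,
\[
\iota_E\omega_C=\tfrac14\Lie_Ed^c(r^2)=r\,d^cr,\qquad\text{that is,}\qquad g_C(E,\cdot)=r\,dr .
\]
Since $\Lie_Eg_C=2g_C$, it follows that $g_C=dr^2+r^2g_N$, where $g_N$ is the restriction of $g_C$ to $TN$.

Now we compute at points of $N$. The first identity in \eqref{eq:alongN} holds because both sides vanish on $TN$ and take the value $1$ on $E$. It gives $d^cr=\frac m{2h}\eta$ there. Hence $\omega_C=\frac12d(r\,d^cr)$ pulls back to $\frac m4\,d(\eta/h)$ on $N$. On $Q\subset TN$ this form equals $\frac m4\omega_\perp$, which proves the second identity. Also, $g_C(E,\cdot)=dr$ shows that $E$ and $JE$ are $g_C$-orthonormal and $g_C$-orthogonal to $Q$.

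Thus $g_C$ is positive definite along $N$, and hence everywhere. So it is a K\"ahler metric. The description just given involves only tensors lifted from the compact manifold $M$, so $g_C$ and $g$ are uniformly equivalent along $N$. As $N$ is closed in the complete manifold $(\tM,g)$, the metric $g_N$ is complete.

Next we compare volume forms. Take a point of $N$ and a $g$-unit vector $X\in Q$ there. Since $E-\frac{2h}mT\in Q$ and $\nu=h^{-2}d\mu_g$ along $N$,
\[
\nu(E,JE,X,JX)=\frac4{m^2},\qquad d\mu_{g_C}(E,JE,X,JX)=\frac m4 .
\]
So $d\mu_{g_C}=\frac{m^3}{16}\nu$ along $N$. Both sides satisfy $\Lie_E(\cdot)=4(\cdot)$, so they agree on all of $\tM$. By Lemma~\ref{lem:volume}, the K\"ahler metric $g_C$ is Ricci-flat.

By Section~\ref{sec:riem}, the cone $(\tM,g_C)$ is the Euclidean $\R^4\setminus\{0\}$, with $E=r\partial_r$. The complex structure $J$ is parallel, hence constant, and we take for $z$ unitary linear coordinates with respect to $J$.
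\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}\label{sec:model}

Identify $\tM$ with $W$ by Proposition~\ref{prop:cone}. Then $N$ is the unit sphere, and $Q$ is its complex tangent bundle: $Q_z=z^\perp$ for $z\in N$.

The holomorphic field $T$ preserves $g$ and $f$, so it commutes with $E$. By Section~\ref{sec:hopf} it is linear, say $T(z)=Az$. Since $JT$ is tangent to $N$, the number $\langle Az,z\rangle$ is real for all $z$, so $A$ is Hermitian. By \eqref{eq:alongN},
\begin{equation}\label{eq:h}
\langle Az,z\rangle=dr(T)=\frac m{2h}\qquad(z\in N).
\end{equation}
The flow $e^{sA}$ of $T$ preserves $g$ and $h$, and it takes $t$ to $t+s$. So $h$ attains its extreme values $a$ and $b$ on $N$. By \eqref{eq:h} and $m=ab$, the eigenvalues of $A$ are $a/2$ and $b/2$. Therefore
\[
A>0,\qquad \det A=\frac m4,\qquad t=t_A .
\]

Fix $z\in N$. The Hermitian metric $g$ at $z$ is determined by three properties: the vector $Az$ has length one, it is orthogonal to $z^\perp$, and $g=|\cdot|^2/\det A$ on $z^\perp$ by \eqref{eq:alongN}. The Hermitian form
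\[
g_A|_z(Y,Y)=\frac{\langle A^{-1}Y,Y\rangle}{\langle Az,z\rangle}
\]
clearly has the first two. It also has the third: for a unit vector $Y\perp z$, Cramer's rule in the unitary basis $(z,Y)$ gives $\langle A^{-1}Y,Y\rangle=\langle Az,z\rangle/\det A$. So $g=g_A$ along $N$, and $f=f_A+\log(m/2)$ along $N$ by \eqref{eq:h}. All of $g,g_A,f,f_A$ are invariant under $e^{sA}$, so these identities hold on $W$.

A deck transformation $\gamma$ is holomorphic and preserves $E$, so it is linear. It preserves $T$, so it commutes with $A$. It preserves $dt$, so $t\circ\gamma=t+s$ for a constant $s$. Then $B=e^{-sA}\gamma$ preserves the unit sphere, and hence is unitary. \qed

\begin{remark}
Although we do not need it, \eqref{eq:model} is easily matched with the metric of \cite[Proposition 2.5]{SU21}. For $A=\diag(a_1,a_2)$, put $k=a_1|z_1|^2e^{-2a_1t+f_A}$. Then
\[
g_A=\frac{k}{a_1^2}\frac{|dz_1|^2}{|z_1|^2}+\frac{1-k}{a_2^2}\frac{|dz_2|^2}{|z_2|^2}.
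\]
As a function of $\frac{a_2}{a_1}\log|z_1|^2-\log|z_2|^2$, the coefficient $k$ solves the ODE found there, namely $k'=k(1-k)\big(k+\frac{a_1}{a_2}(1-k)\big)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:complex}}

As $(M,J)$ is non-K\"ahler, Theorem~\ref{thm:model} applies, and $M$ is a Hopf surface. A deck transformation $\gamma=e^{sA}B$ shifts the proper function $t_A\colon W\to\R$ by $s$. Hence $W/\langle\gamma\rangle$ is compact if and only if $s\ne0$. Some deck transformation has $s\neq0$, since otherwise $t_A$ would descend to an unbounded function on $M$. So finite primary covers exist.

Let $W/\langle\gamma\rangle$ be any one of them. Replacing $\gamma$ by its inverse if necessary, we have $s<0$. The commuting matrices $A$ and $B$ can be diagonalized simultaneously. Then $\gamma$ is diagonal, and the moduli of its entries are the eigenvalues of $e^{sA}$, which lie in $(0,1)$. So the cover is of class~$1$. \qed

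\subsection{Proof of Theorem \ref{thm:unique}}

For $j=1,2$, apply Theorem~\ref{thm:model} to $(g_j,f_j)$. We obtain a matrix $A_j$ and a biholomorphism $Z_j\colon\tM\to W$, under which each deck transformation $\gamma$ acts by a normal matrix $\gamma_j$.

The automorphism $F=Z_2\circ Z_1^{-1}$ of $W$ satisfies $F\circ\gamma_1=\gamma_2\circ F$. By Hartogs' theorem, applied to $F$ and $F^{-1}$, it extends to an automorphism of $\C^2$, which must fix the origin. Differentiating there gives $L\gamma_1=\gamma_2L$, where $L=dF_0$ is invertible. By Lemma~\ref{lem:polar}, the unitary part $U$ of $L$ satisfies
\[
U\gamma_1U^{-1}=\gamma_2\qquad\text{for every deck transformation }\gamma .
\]
Hence $Z_2^{-1}\circ U\circ Z_1$ descends to a biholomorphism $\Phi$ of $M$.

We have $\gamma_j^*\gamma_j=e^{2s_jA_j}$ for some $s_j\in\R$, and as above we can choose $\gamma$ with $s_1\ne0$. Then $Ue^{2s_1A_1}U^{-1}=e^{2s_2A_2}$. Taking Hermitian logarithms gives $A_2=\mu\,UA_1U^{-1}$ for a real number $\mu$, which is positive because both $A_j$ are positive definite.

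The formulas \eqref{eq:model} are equivariant under unitary maps. Since $t_{\mu A}=t_A/\mu$, they also satisfy $g_{\mu A}=\mu^{-2}g_A$ and $f_{\mu A}=f_A-\log\mu$. Therefore $U^*g_{A_2}=\mu^{-2}g_{A_1}$ and $U^*f_{A_2}=f_{A_1}-\log\mu$. On $M$ this says that
\[
\Phi^*g_2=\mu^{-2}g_1,\qquad \Phi^*f_2=f_1+\mathrm{const},
\]
as claimed. \qed

\end{document}
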